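\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hind}{\mathrm{Hind}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\col}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tower bounds for the Spencer numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 11B30, 03D20}
\keywords{Ramsey theory, Folkman numbers, Grzegorczyk hierarchy}

\begin{abstract}
Mohsenipour and Shelah placed the Spencer numbers, which measure the
Paris-Harrington version of the Folkman-Sanders theorem, in the Grzegorczyk
class $\mathcal{E}_5$. We show that they lie in $\mathcal{E}_4$ and not in
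$\mathcal{E}_3$, and we identify the height of the tower up to a bounded change
in the number of colors. On the way we bound the Folkman numbers by a five-fold
exponential.
\end{abstract}
\maketitle

\section{Introduction}

The Folkman-Sanders theorem states that every finite coloring of the positive
integers admits arbitrarily large finite sets $H$ whose set $\sum H$ of nonempty
subset sums is monochromatic. By Hindman's theorem \cite{hindman} one may also
demand that $|H|\geq\min H\geq m$, in the manner of Paris and Harrington
\cite{ph}. Spencer asked whether the least length $\Sp(m,c)$ of an initial
interval that forces such a set for $c$ colors is primitive recursive.
Mohsenipour and Shelah \cite{ms} proved that it is, and they did so for the
following numbers, which satisfy $\Sp(m,1,c)=\Sp(m,c)$. We write
$[k]=\{1,\dots,k\}$.

\begin{definition}\label{spencer}
Let $m,p,c\geq1$. Then $\Sp(m,p,c)$ is the least $k$ for which every
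$c$-coloring of $[k]$ admits a set $H=\{a_0<\dots<a_{l-1}\}$ satisfying
\begin{itemize}
\item[(i)] $\sum H$ is a monochromatic subset of $[k]$,
\item[(ii)] $l\geq p$, $a_0\geq m$ and $l\geq a_{p-1}$.
\end{itemize}
\end{definition}

The bound in \cite{ms} is obtained by iterating a tower function, and it puts
$\Sp$ in the class $\mathcal{E}_5$ of the Grzegorczyk hierarchy. We know of no
later improvement. Recall that $\mathcal{E}_3$ consists of the elementary
functions, each of which is bounded by a tower of fixed height, while
$\mathcal{E}_4$ contains the tower function; see \cite[Section 2.7]{grs} for
these rates of growth. In this paper we find the exact class of $\Sp$.

We need some notation. Put $T_0(x)=x$ and $T_{r+1}(x)=2^{T_r(x)}$. For nonempty
finite sets of integers, $A<B$ means that every element of $A$ is smaller than
every element of $B$. Given a coloring of sets, a \emph{monochromatic triple}
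consists of three sets $A$, $B$, $A\cup B$ of the same color with $A<B$.

\begin{definition}
For $c\geq1$, $h(c)$ is the least $k$ for which every $c$-coloring of the
nonempty subsets of $[k]$ has a monochromatic triple.
\end{definition}

This is the finitary Hindman number $\Hind(2,c)$ of \cite{ms}. It lies between
$3^c/2$ and $e\,c!$ by Lemma \ref{hbounds}. Our main result is the following.

\begin{theorem}\label{main}
Let $m,p,c$ be positive integers.
\begin{itemize}
\item[(i)] If $c\geq2$, then $\Sp(m,p,c)\leq T_{6h(c)}(m+p)$.
\item[(ii)] If $c\geq4$ and $m+p\geq4$, then $\Sp(m,p,c)>T_{2h(c-3)-1}(m+p-3)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
If $c\geq5$ and $m+p\geq4$, then
\[
T_{h(c-3)}(m+p)\ \leq\ \Sp(m,p,c)\ \leq\ T_{h(c+3)}(m+p).
\]
The functions $\Sp(m,p,c)$ and $\Sp(m,c)$ belong to
$\mathcal{E}_4\setminus\mathcal{E}_3$. For each fixed $c$ they are elementary.
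\end{corollary}

Thus the height of the tower does not depend on $m$ or $p$. In explicit terms it
lies between $3^{c-3}$ and $17\,c!$. We do not close the gap between these two
expressions. By Corollary \ref{cor}, doing so amounts to finding the growth rate
of $h$, and we comment on this at the end of Section \ref{sec:hind}.

The upper bound depends on an estimate for the ordinary Folkman numbers.

\begin{definition}
For $n,c\geq1$, $F(n,c)$ is the least $N$ for which every $c$-coloring of $[N]$
admits an $n$-element set $H$ such that $\sum H$ is a monochromatic subset of
$[N]$.
\end{definition}

Since $\Sp(m,p,c)\geq F(m+p-1,c)$, Theorem \ref{main}(i) cannot be proved without
bounding $F(n,c)$ by an elementary function of $n$. Taylor's bound \cite{taylor}
is a tower whose height grows with $n$, even for two colors. In the other
direction, Balogh, Eberhard, Narayanan, Treglown and Wagner \cite{bentw} showed
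that $F(n,2)\geq2^{2^{n-1}/n}$. We prove the following.

\begin{theorem}\label{folkman}
For all $n,c\geq2$ we have
\[
\log_2\log_2F(n,c)\leq c^{2^{2^{n+12}}}.
\]
\end{theorem}

The closest earlier results are those of Sanders \cite{sanders} and of Chapman
and Prendiville \cite{cp}. Sanders's theorem on partition regular systems gives
$F(n,c)\leq\exp\exp(c^{O_n(1)})$, with the dependence on $n$ left unspecified.
Chapman and Prendiville obtain a bound of the same shape as ours for Brauer
configurations. The method we use for Theorem \ref{folkman} is theirs: one runs
a density increment for all color classes at once and, as in \cite{sanders},
places the variables at different scales. We give a complete proof, arranged so
that the dependence on $n$ is explicit.

The proof of Theorem \ref{main}(i) uses the reverse induction of \cite{ms} with
two changes. It is carried out with integers instead of sets, so that $F$
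replaces the disjoint unions numbers. Also, the duplication that produces the
large elements of $H$ in \cite{ms} is applied to the first $p$ elements as well,
so that $\Hind(2,c)$ stages suffice instead of $\Hind(p+1,c)$. The coloring for
Theorem \ref{main}(ii) draws on two devices from the study of the logical
strength of Hindman's theorem: separating binary expansions by coloring their
lowest digit (compare \cite{cklz}), and a parity count on the expansion (compare
\cite{bhs}).

Finally we state the results that we quote. The symbol $\E$ denotes an average.
For a prime $q$ we identify $\Z_q$ with $[q]$. The Gowers norms of
$f:\Z_q\to\mathbb{R}$ are given by
\[
\|f\|_{U^k}^{2^k}=\E_{s\in\Z_q}\E_{z\in\Z_q^k}
\prod_{\omega\in\{0,1\}^k}f(s+\omega\cdot z).
\]
They satisfy the triangle inequality and
$\|f\|_{U^k}\leq\|f\|_{U^{k+1}}\leq\max|f|$. They also satisfy the
Gowers-Cauchy-Schwarz inequality
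\[
\Big|\E_{s\in\Z_q}\E_{z\in\Z_q^k}\prod_{\omega\in\{0,1\}^k}
f_\omega(s+\omega\cdot z)\Big|\leq\prod_{\omega\in\{0,1\}^k}\|f_\omega\|_{U^k};
\]
see \cite[Section 11.1]{tv}. Our only deep input is the local inverse theorem.

\begin{theorem}[Gowers, {\cite[Theorem 18.1]{gowers}}]\label{gowers}
Let $q$ be a prime, $n\geq2$, $0<\gamma\leq1/2$ and
$\beta=\gamma^{2^{2^{n+10}}}$. Let $B\subseteq[q]$ and $f=1_B-|B|/q$. If
$\|f\|_{U^n}>\gamma$, then $[q]$ has a partition into at most $q^{1-\beta}$
arithmetic progressions $P_j$ such that
\[
\sum_j\Big|\sum_{s\in P_j}f(s)\Big|\geq\beta q.
\]
\end{theorem}

In the terminology of \cite{gowers}, the hypothesis says that $B$ is not
$\alpha$-uniform of degree $n-1$, where $\alpha=\gamma^{2^n}$. The conclusion
there holds with $\alpha^{2^{2^{n+9}}}$ in place of the smaller number $\beta$.
See also \cite[Section 3]{cp}.

\section{Folkman Numbers}

Fix $n,c\geq2$ and define
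\[
\tau=c^{-2^n},\qquad\eta=\tau^3,\qquad\gamma=\eta^{n+1},\qquad
\beta=\gamma^{2^{2^{n+10}}},\qquad\eps=\beta^2.
\]
These numbers are reciprocals of integers, and
\begin{equation}\label{params}
13\beta\leq\gamma,\qquad n\eps\leq\gamma,\qquad
2^{1/(4\beta)}\geq4/\eps,\qquad1/\eps\leq c^{2^{2^{n+11}}}.
\end{equation}
By a \emph{progression} we mean a finite arithmetic progression of positive
integers with at least two terms. If $R$ is a progression with common difference
$d>0$, its \emph{core} is
\[
R^\circ=\{d,2d,\dots,\lfloor\eps|R|\rfloor d\}.
\]
Translating $R$ by an element of its core removes at most $\eps|R|$ of its
points. Hence, for $g:\Z\to[0,1]$ and any sum $w$ of at most $k$ elements of
$R^\circ$,
\begin{equation}\label{shift}
\big|\E_{y\in R}\,g(y+w)-\E_{y\in R}\,g(y)\big|\leq k\eps.
\end{equation}

For the next two lemmas fix a set $A$ of positive integers, a positive integer
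$D$ and a prime $q\geq2^{1/\eps-1}$. Put $Q=\{D,2D,\dots,qD\}$ and
$\delta_A(R)=|A\cap R|/|R|$. By (\ref{params}) we have $q^{\beta/2}\geq4/\beta$.

\begin{definition}
A progression $R$ is \emph{regular} for $A$ and $Q$ if
$\delta_A(R')\leq\delta_A(R)+\eps$ for every progression $R'\subseteq R$ such that
\begin{itemize}
\item[(i)] $R'$ is contained in a translate of $Q$,
\item[(ii)] $|R'|\geq q^{\beta/2}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{uniform}
Let $R$ be regular for $A$ and $Q$, with $Q\subseteq R^\circ$, and let
$\delta=\delta_A(R)$. For $y\in\Z$ define $g_y:\Z_q\to[-1,1]$ by
$g_y(s)=1_A(y+Ds)-\delta$ for $s\in[q]$. Then
\[
\E_{y\in R}\|g_y\|_{U^n}\leq3\gamma.
\]
\end{lemma}

\begin{proof}
Put $\delta_y=\delta_A(y+Q)$ and $\Delta_y=\delta+\eps-\delta_y$ for $y\in R$. By
(\ref{shift}) we have $\E_{y\in R}\Delta_y\leq2\eps$. All but at most $\eps|R|$
points $y\in R$ satisfy $y+Q\subseteq R$, and for these regularity gives
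$\Delta_y\geq0$. For the others $\Delta_y\geq-1$. Hence
$\E_{y\in R}\max(\Delta_y,0)\leq3\eps$. Call $y\in R$ \emph{good} if
$y+Q\subseteq R$ and $\Delta_y<\beta/4$. By Markov's inequality the proportion of
points that are not good is at most $\eps+12\eps/\beta\leq13\beta\leq\gamma$. So
it is enough to prove $\|g_y\|_{U^n}\leq2\gamma$ for good $y$.

Let $y$ be good and put $f(s)=1_A(y+Ds)-\delta_y$ for $s\in[q]$. Suppose that
$\|f\|_{U^n}>\gamma$, and take the partition given by Theorem \ref{gowers}. As
$f$ has mean zero,
\[
\sum_j\max\Big(\sum_{s\in P_j}f(s),\,0\Big)\geq\beta q/2.
\]
The parts with $|P_j|<q^{\beta/2}$ contribute at most
$q^{1-\beta}q^{\beta/2}\leq\beta q/4$ to this sum. By regularity every other part
contributes at most $\Delta_y|P_j|$, and together these give less than
$\beta q/4$. This is a contradiction. Therefore
\[
\|g_y\|_{U^n}\leq\|f\|_{U^n}+|\delta_y-\delta|
\leq\gamma+\max(\eps,\beta/4)\leq2\gamma.\qedhere
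\]
\end{proof}

\begin{lemma}\label{count}
Let $R_1,\dots,R_n$ be progressions which are regular for $A$ and $Q$. Assume that
\begin{itemize}
\item[(i)] $\delta_A(R_i)\geq1/c$ and $Q\subseteq R_i^\circ$ for all $i$,
\item[(ii)] $R_j\subseteq R_i^\circ$ for all $i<j$.
\end{itemize}
Then there is an $n$-element set $H$ with $\sum H\subseteq A$.
\end{lemma}

\begin{proof}
Choose $x_i\in R_i$ uniformly and independently. Fix $i<n$, and put $k=n-i$,
$\delta=\delta_A(R_i)$ and $x=(x_{i+1},\dots,x_n)$. Define
\[
G(x)=\E_{y\in R_i}\prod_{\omega\in\{0,1\}^k}1_A(y+\omega\cdot x).
\]
We first prove that
\begin{equation}\label{key}
\E_x\big|G(x)-\delta^{2^k}\big|\leq\frac{\tau}{2n}.
\end{equation}
Let $g_y$ be the functions of Lemma \ref{uniform} for $R=R_i$. Let
$r=\lceil\eta q\rceil$, so that $r\leq2\eta q\leq q$. We replace $x$ by $x+Dz$
and average over $z\in[r]^k$. We also replace $y$ by $y+Ds$ inside $G$ and
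average over $s\in[q]$. By (\ref{shift}) and (i), these two operations change the
left side of (\ref{key}) by at most $(k+1)\eps$. If $s\leq q-kr$, then
\[
1_A\big(y+Ds+\omega\cdot(x+Dz)\big)=\delta+g_{y+\omega\cdot x}(s+\omega\cdot z)
\]
for all $\omega$, and the proportion of the remaining $s$ is at most $2n\eta$. So
the left side of (\ref{key}) is at most
\begin{equation}\label{local}
n\eps+2n\eta+\E_{x,y}\,\E_{z\in[r]^k}\Big|\E_{s\in\Z_q}\prod_\omega
\big(\delta+g_{y+\omega\cdot x}(s+\omega\cdot z)\big)-\delta^{2^k}\Big|.
\end{equation}

Fix $x$ and $y$. By telescoping, the expression between the bars is a sum of
$2^k$ terms, one for each $\sigma\in\{0,1\}^k$. The term belonging to $\sigma$
has the form
\[
\Lambda_\sigma(z)=\E_{s\in\Z_q}\prod_\omega f_\omega(s+\omega\cdot z),
\]
where all $|f_\omega|\leq1$ and $f_\sigma=g_{y+\sigma\cdot x}$. Expanding the
square and applying the Gowers-Cauchy-Schwarz inequality in dimension
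$k+1\leq n$, we get
\[
\E_{z\in\Z_q^k}\Lambda_\sigma(z)^2\leq\prod_\omega\|f_\omega\|_{U^{k+1}}^2
\leq\|g_{y+\sigma\cdot x}\|_{U^n}^2.
\]
It follows that
\[
\E_{z\in[r]^k}|\Lambda_\sigma(z)|\leq(q/r)^k\,\E_{z\in\Z_q^k}|\Lambda_\sigma(z)|
\leq\eta^{-n}\|g_{y+\sigma\cdot x}\|_{U^n}.
\]
By (ii), $\sigma\cdot x$ is a sum of at most $k$ elements of $R_i^\circ$. So
(\ref{shift}) and Lemma \ref{uniform} give
$\E_{y\in R_i}\|g_{y+\sigma\cdot x}\|_{U^n}\leq3\gamma+k\eps\leq4\gamma$. Hence
(\ref{local}) is at most
\[
n\eps+2n\eta+2^{n+2}\eta^{-n}\gamma\leq2^{n+3}\eta\leq\frac{\tau}{2n},
\]
where we used $n2^{n+4}\leq2^{2^{n+1}}\leq\tau^{-2}$. This proves (\ref{key}).

Now let $\pi_i$ be the probability that all nonempty subset sums of
$x_i,\dots,x_n$ lie in $A$. Then $\pi_n\geq1/c$. For $i<n$ we condition on
$x_{i+1},\dots,x_n$ and use (\ref{key}) to obtain
\[
\pi_i\geq c^{-2^{n-i}}\pi_{i+1}-\frac{\tau}{2n}.
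\]
Therefore $\pi_1\geq c^{-(2^n-1)}-\tau/2>\tau$. Since $|R_i|\geq q$ for all $i$,
the probability that two of the $x_i$ coincide is at most $n^2/q<\tau$. So some
outcome gives the required set $H=\{x_1,\dots,x_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{folkman}]
Let $N$ be given by $\log_2\log_2N=c^{2^{2^{n+12}}}$, and let $[N]$ be
$c$-colored. Put $K=1/\eps+1$ and $S=cK^n$. By (\ref{params}),
\[
(S+1)\log_2(1/\eps)\leq\eps^{-2n-2}\leq\log_2\log_2N,
\]
and so
\begin{equation}\label{room}
N^{\eps^S}\geq2^{1/\eps}.
\end{equation}

A \emph{state} consists of a progression $P=\{D,2D,\dots,LD\}\subseteq[N]$
together with, for each color class $A$, a list $(R_1,\dots,R_k)$ of progressions
such that
\begin{itemize}
\item[(i)] $0\leq k\leq n$,
\item[(ii)] $\delta_A(R_i)\geq1/c$ and $P\subseteq R_i^\circ$ for all $i$,
\item[(iii)] $R_j\subseteq R_i^\circ$ for all $i<j$.
\end{itemize}
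The lists of different classes may have different lengths. The \emph{weight} of
the list of $A$ is
\[
\sum_{i=1}^k\big\lfloor\delta_A(R_i)/\eps\big\rfloor K^{n-i}.
\]
This is a number with at most $n$ digits in base $K$. The weight of a state is
the sum of the weights of its lists, so it is a nonnegative integer less than $S$.

We claim that, given a state with $L\geq2^{1/\eps}$, either some class contains
$\sum H$ for an $n$-element set $H$, or there is a state of larger weight whose
progression has length at least $L^\eps$. This will finish the proof. Indeed,
start from $P=[N]$ and empty lists. By (\ref{room}) the claim can be applied $S$
times, and the weight cannot increase $S$ times.

To prove the claim, choose a class $A$ with $\delta_A(P)\geq1/c$, and let
$(R_1,\dots,R_k)$ be its list. The lists of the other classes will not be changed.

\emph{Case 1: $k<n$.} Put $R'=P$, append $R'$ to the list of $A$, and replace $P$
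by $(R')^\circ$. The weight increases because $1/c\geq\eps$.

\emph{Case 2: $k=n$.} Choose a prime $q$ with $L/2<q\leq L$, and let
$Q=\{D,\dots,qD\}\subseteq P$. If every $R_i$ is regular for $A$ and $Q$, then
Lemma \ref{count} gives the set $H$. Otherwise there are $i$ and a progression
$R'\subseteq R_i$, contained in a translate of $Q$, with
\[
|R'|\geq q^{\beta/2}\quad\text{and}\quad\delta_A(R')>\delta_A(R_i)+\eps.
\]
Replace the list of $A$ by $(R_1,\dots,R_{i-1},R')$, and replace $P$ by
$(R')^\circ$. The first $i-1$ digits of the weight of this list are unchanged and
the $i$-th digit increases, so the weight increases. The common difference $D'$
of $R'$ is a multiple of $D$, and $D'\eps|R'|\leq D'(|R'|-1)<Dq$. Thus
$(R')^\circ\subseteq Q$.

In both cases the new progression is contained in the old one, so conditions
(i)--(iii) hold for all the classes. In both cases $|R'|\geq L^{\beta/2}/2$.
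Since $L^{\beta/4}\geq2^{1/(4\beta)}\geq4/\eps$, we conclude that
\[
|(R')^\circ|\geq\big\lfloor\eps L^{\beta/2}/2\big\rfloor
\geq\big\lfloor2L^{\beta/4}\big\rfloor\geq L^\eps.\qedhere
\]
\end{proof}

\section{Hindman Numbers}\label{sec:hind}

We collect the facts about $h$ that will be needed. Clearly $h(1)=2$.

\begin{lemma}\label{even}
There is a $c$-coloring of the nonempty subsets of $[2h(c)-1]$ of even size that
has no monochromatic triple. Consequently $h(c+1)\geq2h(c)$.
\end{lemma}

\begin{proof}
Take a $c$-coloring of the nonempty subsets of $[h(c)-1]$ with no monochromatic
triple. To a set $A=\{e_1<\dots<e_{2s}\}\subseteq[2h(c)-1]$ give the color of
\[
A^*=\big\{\lfloor e_2/2\rfloor,\lfloor e_4/2\rfloor,\dots,
\lfloor e_{2s}/2\rfloor\big\}\subseteq[h(c)-1].
\]
If $A<B$ have even size, then $A^*<B^*$ and $(A\cup B)^*=A^*\cup B^*$. So there
is no monochromatic triple. For the second assertion, give one new color to all
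sets of odd size.
\end{proof}

The next lemma is the classical argument for Schur's theorem.

\begin{lemma}\label{hbounds}
For all $c\geq1$ we have $(3^c+1)/2\leq h(c)\leq e\,c!$.
\end{lemma}

\begin{proof}
Schur \cite{schur} partitioned $[(3^c-1)/2]$ into $c$ sum-free sets. Coloring a
set by the part containing its size gives the lower bound. For the upper bound,
let $k=\lfloor e\,c!\rfloor$ and color the nonempty subsets of $[k]$. Give a pair
$i<j$ from $\{0,\dots,k\}$ the color of $\{i+1,\dots,j\}$. Every $c$-coloring of
the edges of a complete graph on $\lfloor e\,c!\rfloor+1$ vertices has a
monochromatic triangle \cite{gg}, and such a triangle is a monochromatic triple.
\end{proof}

The proof shows that $h(c)$ lies between the Schur number and the Ramsey number
of the triangle for $c$ colors. The latter was recently shown by OpenAI to be
superexponential; see \cite{steiner} for the statement and an extension. We have
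not been able to transfer that construction to $h$. On the other hand, an
exponential upper bound for $h$ would give one for the Schur numbers, which as
far as we know is still an open problem.

\section{Spencer Numbers}

We begin with the upper bound. Let $m,p\geq1$ and $c\geq2$, and write $h=h(c)$.
Define $M_0,\dots,M_h$ and $N_0,\dots,N_{h-1}$ by the rules
\begin{itemize}
\item[(i)] $M_0=m+p$,
\item[(ii)] $N_i=F\big(M_i,\,c^{2^hM_i}\big)$,
\item[(iii)] $M_{i+1}=M_i(N_i+1)$.
\end{itemize}
Rule (iii) gives
\begin{equation}\label{tele}
\sum_{i\leq j<k}M_jN_j=M_k-M_i\qquad(0\leq i\leq k\leq h).
\end{equation}

\begin{theorem}\label{recursion}
We have $\Sp(m,p,c)\leq M_h$.
\end{theorem}

\begin{proof}
Let $\col$ be a $c$-coloring of $[M_h]$. For $i=h-1,\dots,0$, in this order, we
choose sets $W_i=\{w_{i,0}<\dots<w_{i,M_i-1}\}$. For a set $B$ of indices already
treated we write $w_B=\sum_{j\in B}w_{j,0}$. The requirements are
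\begin{itemize}
\item[(a)] $\sum W_i\subseteq\{M_i,2M_i,\dots,N_iM_i\}$,
\item[(b)] for every integer $0\leq u<M_i$ and every
$B\subseteq\{i+1,\dots,h-1\}$, the color $\col(u+y+w_B)$ is the same for all
$y\in\sum W_i$.
\end{itemize}
Suppose that $W_j$ has been chosen for $j>i$. Color $t\in[N_i]$ by the tuple
\[
\big(\col(u+tM_i+w_B)\big)_{u,B},
\]
with $u$ and $B$ as in (b). By (\ref{tele}) all the arguments lie in $[M_h]$.
There are at most $2^hM_i$ pairs $(u,B)$. So the definition of $N_i$ gives a set
of $M_i$ integers whose subset sums form a monochromatic subset of $[N_i]$.
Multiplying this set by $M_i$ we obtain $W_i$.

Let $E\subseteq\{0,\dots,h-1\}$ be nonempty, and let $y_i\in\sum W_i$ for
$i\in E$. Then
\begin{equation}\label{canon}
\col\Big(\sum_{i\in E}y_i\Big)=\col(w_E).
\end{equation}
To see this, replace $y_i$ by $w_{i,0}$ for one $i$ at a time, starting with the
largest. When $y_i$ is replaced, the terms with smaller index add up to some
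$u<M_i$, by (a) and (\ref{tele}), and those with larger index add up to some
$w_B$. By (b) the color does not change.

Now color each nonempty $E\subseteq\{0,\dots,h-1\}$ by $\col(w_E)$. By the
definition of $h$ there is a monochromatic triple $E$, $E'$, $E\cup E'$ with
$E<E'$. Let $j=\min E'$ and put
\[
a_s=\sum_{i\in E}w_{i,s}\quad(0\leq s<p),\qquad
a_{p+s}=\sum_{i\in E'}w_{i,s}\quad(0\leq s<M_j).
\]
These are defined because $M_i\geq p$ for all $i$, and $M_i\geq M_j$ for
$i\in E'$. With $l=p+M_j$, condition (a) and (\ref{tele}) give
\[
m\leq M_0\leq a_0<\dots<a_{p-1}<M_j\leq a_p<\dots<a_{l-1}.
\]
So $H=\{a_0,\dots,a_{l-1}\}$ satisfies Definition \ref{spencer}(ii). Every element
of $\sum H$ has the form $\sum_{i\in E''}y_i$, where $y_i\in\sum W_i$ and $E''$ is
one of $E$, $E'$, $E\cup E'$. Hence $\sum H\subseteq[M_h]$, and $\sum H$ is
monochromatic by (\ref{canon}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
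By Lemma \ref{even} we have $h\geq2^c\geq4$. Put $x_i=M_i+h+14$. Using
$\log_2c\leq2^h$ and $M_i\leq2^{M_i}$, we get from Theorem \ref{folkman} that
\[
N_i\leq T_4\big(2h+M_i+2^{M_i+12}\big)\leq T_5(x_i-1).
\]
Therefore
\[
x_{i+1}\leq2M_iN_i+h+14\leq2x_iT_5(x_i-1)\leq T_5(x_i-1)^2\leq T_5(x_i).
\]
Since $h\geq4$ and $m+p\geq2$, we also have $x_0=m+p+h+14\leq T_h(m+p)$. Thus
$M_h\leq T_{5h}(x_0)\leq T_{6h}(m+p)$, and Theorem \ref{recursion} applies.
\end{proof}

For the lower bound, let $c\geq4$ and $m+p\geq4$, and put $L=2h(c-3)-1$. Define
an increasing sequence by
\begin{itemize}
\item[(i)] $t_0=0$ and $t_1=m+p-2$,
\item[(ii)] $t_{j+1}=2^{t_j}-1$ for $1\leq j<L$.
\end{itemize}

\begin{theorem}\label{lower}
We have $\Sp(m,p,c)\geq2^{t_L}$.
\end{theorem}

\begin{proof}
Let $1\leq x<2^{t_L}$. Write $v(x)$ for the exponent of the largest power of $2$
dividing $x$. Let $\varphi(x)$ be the set of $j\in[L]$ such that the binary
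expansion of $x$ contains a term $2^t$ with $t_{j-1}\leq t<t_j$. By Lemma
\ref{even} there is a coloring $\chi$ of the nonempty subsets of $[L]$ of even
size, with colors $4,\dots,c$, that has no monochromatic triple. Define
\[
\col(x)=\begin{cases}
1&\text{if $x$ is odd},\\
2&\text{if $x$ is even, $|\varphi(x)|$ is odd and $v(x)$ is even},\\
3&\text{if $x$ is even, $|\varphi(x)|$ is odd and $v(x)$ is odd},\\
\chi(\varphi(x))&\text{if $x$ is even and $|\varphi(x)|$ is even}.
\end{cases}
\]
Suppose that $H$ satisfies Definition \ref{spencer} for this coloring, and put
$a=a_{p-1}$. Then
\[
l=|H|\geq a\geq m+p-1\geq3.
\]
A sum of two odd numbers is even, so the color of $\sum H$ is not $1$.

\emph{Case 1: the color is $2$ or $3$.} Then $v$ is positive and has constant
parity on $\sum H$. If three elements of $H$ had the same value $s$ of $v$, two
of them would be congruent modulo $2^{s+2}$, and their sum would have value
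$s+1$. So $v$ takes at least $l/2$ distinct values on $H$. Hence some $b\in H$ has
\[
v(b)\geq1+2(l/2-1)=l-1\geq a-1.
\]
Let $j=\max\varphi(a)$. If $j=1$, then $a-1\geq m+p-2=t_1$. If $j>1$, then
$a-1\geq2^{t_{j-1}}-1=t_j$. In either case $v(b)\geq t_j$. Thus
$\varphi(a)<\varphi(b)$, so $b\neq a$ and
$\varphi(a+b)=\varphi(a)\cup\varphi(b)$. This set has even size, so the element
$a+b$ of $\sum H$ does not have color $2$ or $3$, a contradiction.

\emph{Case 2: the color is at least $4$.} Since $|\varphi(a)|\geq2$, the number
$a$ is not a power of $2$. Choose $t$ with $2^t<a<2^{t+1}$. The set
$H\setminus\{a\}$ consists of $l-1\geq2^t$ even numbers. Among any $2^t$ integers
some nonempty subset has sum divisible by $2^t$. Applying this to the halves of
our numbers, we find $b\in\sum(H\setminus\{a\})$ divisible by $2^{t+1}$. All the
binary digits of $b$ then lie above those of $a$, so
\[
\varphi(a+b)=\varphi(a)\cup\varphi(b)\quad\text{and}\quad
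\max\varphi(a)\leq\min\varphi(b).
\]
In particular $\varphi(a)$ and $\varphi(b)$ have at most one common element. The
numbers $a$, $b$, $a+b$ lie in $\sum H$, so the sets $\varphi(a)$, $\varphi(b)$,
$\varphi(a+b)$ all have even size. This forces $\varphi(a)$ and $\varphi(b)$ to
be disjoint, that is, $\varphi(a)<\varphi(b)$. The three sets therefore form a
monochromatic triple for $\chi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $1\leq j<L$ we have $t_j\geq2$, and so $t_{j+1}-1\geq2^{t_j-1}$. Hence
$t_L-1\geq T_{L-1}(m+p-3)$, and Theorem \ref{lower} gives
$\Sp(m,p,c)>T_L(m+p-3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{even}, $6h(c)\leq h(c+3)$, which gives the upper bound. For
$c\geq5$ we have $h(c-3)\geq4$, and $T_3(x-3)\geq x$ for $x\geq4$. So
$T_{2h(c-3)-1}(x-3)\geq T_{h(c-3)}(x)$ for $x\geq4$, which gives the lower bound.

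Whether a given $k$ has the property in Definition \ref{spencer} is an elementary
predicate of $k,m,p,c$. Theorem \ref{main}(i), Lemma \ref{hbounds} and
monotonicity in $c$ show that $\Sp(m,p,c)\leq T_{17(c+1)!}(m+p)$ for all $m,p,c$.
This bound belongs to $\mathcal{E}_4$, and it is elementary for fixed $c$. The
Grzegorczyk classes are closed under bounded minimization, so the same statements
hold for $\Sp$. Finally, $\Sp(3,c)=\Sp(3,1,c)\geq T_{h(c-3)}(4)$ for $c\geq5$, and
this is not bounded by any elementary function of $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bentw} J. Balogh, S. Eberhard, B. Narayanan, A. Treglown and A. Z. Wagner,
\emph{An improved lower bound for Folkman's theorem},
Bull. Lond. Math. Soc. \textbf{49} (2017), 745--747.

\bibitem{bhs} A. R. Blass, J. L. Hirst and S. G. Simpson,
\emph{Logical analysis of some theorems of combinatorics and topological dynamics},
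Contemp. Math. \textbf{65} (1987), 125--156.

\bibitem{cklz} L. Carlucci, L. A. Ko{\l}odziejczyk, F. Lepore and K. Zdanowski,
\emph{New bounds on the strength of some restrictions of Hindman's theorem},
Computability \textbf{9} (2020), 139--153.

\bibitem{cp} J. Chapman and S. Prendiville,
\emph{On the Ramsey number of the Brauer configuration},
Bull. Lond. Math. Soc. \textbf{52} (2020), 316--334; arXiv:1904.07567.

\bibitem{gowers} W. T. Gowers,
\emph{A new proof of Szemer\'edi's theorem},
Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{grs} R. L. Graham, B. L. Rothschild and J. H. Spencer,
\emph{Ramsey Theory}, second ed., Wiley, New York, 1990.

\bibitem{gg} R. E. Greenwood and A. M. Gleason,
\emph{Combinatorial relations and chromatic graphs},
Canad. J. Math. \textbf{7} (1955), 1--7.

\bibitem{hindman} N. Hindman,
\emph{Finite sums from sequences within cells of a partition of $N$},
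J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{ms} S. Mohsenipour and S. Shelah,
\emph{On finitary Hindman numbers},
Combinatorica \textbf{39} (2019), 1185--1189; arXiv:1806.04917.

\bibitem{ph} J. Paris and L. Harrington,
\emph{A mathematical incompleteness in Peano arithmetic},
Handbook of Mathematical Logic, North-Holland, Amsterdam, 1977, 1133--1142.

\bibitem{sanders} T. Sanders,
\emph{Bootstrapping partition regularity of linear systems},
Proc. Edinb. Math. Soc. \textbf{63} (2020), 630--653; arXiv:1904.07581.

\bibitem{schur} I. Schur,
\emph{\"Uber die Kongruenz $x^m+y^m\equiv z^m\pmod p$},
Jahresber. Deutsch. Math.-Verein. \textbf{25} (1916), 114--117.

\bibitem{steiner} R. Steiner,
\emph{Multicolor Ramsey numbers of odd cycles are superexponential},
arXiv:2608.02537.

\bibitem{tv} T. Tao and V. H. Vu,
\emph{Additive Combinatorics}, Cambridge University Press, 2006.

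\bibitem{taylor} A. D. Taylor,
\emph{Bounds for the disjoint unions theorem},
J. Combin. Theory Ser. A \textbf{30} (1981), 339--344.

\end{thebibliography}
\end{document}
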